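\documentclass[12pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\join}{\vee}
\newcommand{\eps}{\varepsilon}

\title{Counting graphs without a complete multipartite subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

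\begin{abstract}
Let $H$ be a complete $(p+1)$-partite graph, $p\ge2$, whose two smallest
classes have sizes $2\le s\le t$. For $t\ge s^2-3s+3$, we prove that almost
every $H$-free graph has a partition into $p$ parts, one of which is
$K_{s,t}$-free while the others have maximum degree at most $t-1$. This range
contains every $H$ with $s\in\{2,3\}$. We thus obtain the counting version of
the 1971 theorem of Erd\H{o}s and Simonovits on these graphs, which Balogh,
Bollob\'as and Simonovits had established for the octahedron.

In the same range, we express the number of $H$-free graphs in terms of the
numbers of $K_{s,t}$-free and $K_{1,t}$-free graphs, up to a factor $1+o(1)$
when $t\ne3$ and up to a constant factor when $t=3$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

We consider finite simple graphs, and subgraphs need not be induced. For a
graph $G$, we write $v(G)$, $e(G)$ and $\Delta(G)$ for its order, size and
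maximum degree, and $N_G(x)$ for the neighborhood of a vertex $x$. A set
$S\subseteq V(G)$ induces the graph $G[S]$, and its deletion leaves $G-S$.
Put $[n]=\{1,\ldots,n\}$. Logarithms have base $2$.

We use $G_1\cup G_2$ for the disjoint union of two graphs and $G_1\join G_2$
for their join. The complete multipartite graph with class sizes
$a_1,\ldots,a_r$ is $K(a_1,\ldots,a_r)$, shortened to $K_r(a)$ if all classes
have size $a$ and to $K_{a_1,a_2}$ if $r=2$. Thus $I_a=K_1(a)$ is edgeless and
$K_0(a)$ has no vertices. Let $\tau_p(n)$ be the number of edges of the
$p$-partite Tur\'an graph on $n$ vertices.

A graph is $\mathcal F$-free if none of its subgraphs is isomorphic to a
member of the family $\mathcal F$. Let $f(n,\mathcal F)$ be the number of
$\mathcal F$-free graphs on $[n]$, and let $\ex(n,\mathcal F)$ be their largest
size. Braces are omitted for a family with one member. \emph{Almost every}
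$H$-free graph has a property if only $o(f(n,H))$ of the $H$-free graphs on
$[n]$ lack it.

If $\chi(H)=p+1\ge3$, then $\log f(n,H)=\tau_p(n)+o(n^2)$ by the theorem of
Erd\H{o}s, Frankl and R\"odl~\cite{EFR}. Finer estimates depend on which graphs
can be placed inside the classes of a $p$-partite graph.

\begin{definition}\label{def:decomposition}
Let $\chi(H)=p+1\ge3$ and $h=v(H)$. The \emph{decomposition family} $\cM(H)$
consists of the subgraph-minimal graphs $M$ for which
$H\subseteq(M\cup I_h)\join K_{p-1}(h)$.
\end{definition}

Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} proved that almost every
triangle-free graph is bipartite. This was extended to cliques by Kolaitis,
Pr\"omel and Rothschild~\cite{KPR}, and to graphs with a color-critical edge by
Pr\"omel and Steger~\cite{PS}. For general $H$, Balogh, Bollob\'as and
Simonovits~\cite{BBS09} showed that almost every $H$-free graph splits into $p$
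$\cM(H)$-free parts and a bounded exceptional set. Their theorem does not say
whether exceptional vertices occur or how one part restricts the others.

Now let $H$ be complete $(p+1)$-partite, with two smallest classes of sizes
$s\le t$. For $s\le3$, Erd\H{o}s and Simonovits~\cite{ES71} proved that every
large extremal $H$-free graph is the join of a $K_{s,t}$-free graph and $p-1$
graphs of maximum degree at most $t-1$. When $s=1$, almost every $H$-free graph
has a partition of this kind, by a theorem of Hundack, Pr\"omel and
Steger~\cite{HPS}; Engelberg, Samotij and Warnke~\cite{ESW} studied its sparse
analogue. Balogh, Bollob\'as and Simonovits~\cite{BBS11} obtained such a
partition for the octahedron $K(2,2,2)$. The problem of doing so for the other
graphs in the Erd\H{o}s--Simonovits theorem goes back to their work. To our
knowledge, the octahedron was the only solved case with $s\ge2$.

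Our proof starts from the partition in~\cite{BBS09}. Atypical graphs are
counted by deleting and reinserting vertices, in the manner
of~\cite{KPR,PS,BBS11}. We also adapt two estimates of Xiao, Yuan and
Zhang~\cite[Lemmas~2.7 and~3.2]{XYZ}: a bound for the edges meeting a small
set, and a density gap derived from superadditivity. Gaps of this type for
Tur\'an numbers were studied earlier by Hou, Hu, Li, Liu, Yang and
Zhang~\cite{HHLLYZ}.

Our first theorem solves the problem. Its condition on $t$ is automatic for
$s\in\{2,3\}$. For $s\ge5$, it includes cases in which the order of
$\ex(n,K_{s,t})$ is unknown.

\begin{theorem}\label{thm:structure}
Let $p\ge2$ and $H=K(s,t,a_3,\ldots,a_{p+1})$, where
$2\le s\le t\le a_3\le\cdots\le a_{p+1}$ and $t\ge s^2-3s+3$. Almost every
$H$-free graph $G$ on $[n]$ has a partition $[n]=U_1\cup\cdots\cup U_p$ into
parts of size $n/p+o(n)$ such that
\[
G[U_1]\text{ is $K_{s,t}$-free}
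\qquad\text{and}\qquad
\Delta(G[U_i])\le t-1\quad(2\le i\le p).
\]
\end{theorem}

This description is precise enough to count the $H$-free graphs. Define
\[
\Phi(n)=\frac1{(p-1)!}\sum_{n_1+\cdots+n_p=n}\binom{n}{n_1,\ldots,n_p}\,
2^{\sum_{i<j}n_in_j}\,f(n_1,K_{s,t})\prod_{i=2}^pf(n_i,K_{1,t}),
\]
where the $n_i$ are nonnegative integers and $f(0,\cdot)=1$.

\begin{theorem}\label{thm:count}
Let $H$ be as in Theorem~\ref{thm:structure}. If $t\ne3$, then
\[
f(n,H)=(1+o(1))\Phi(n).
\]
If $t=3$, then $f(n,H)=\Theta(\Phi(n))$.
\end{theorem}

The inequality $t\ge s^2-3s+3$ enters the proof of
Theorem~\ref{thm:structure} only through its consequence
\begin{equation}\label{eq:condition}
\frac{\log f(n,K_{s,t})}{n^{2-1/(s-1)}\log n}\longrightarrow\infty.
\end{equation}
We do not prove \eqref{eq:condition} for $4\le s\le t<s^2-3s+3$. It would
follow from the conjectured estimate $\ex(n,K_{s,t})=\Theta(n^{2-1/s})$, and
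Theorem~\ref{thm:structure} would then hold for all $2\le s\le t$.

Section~\ref{sec:preliminaries} develops the counting estimates, proves a
structure theorem for a wider class of graphs $H$, and deduces
Theorem~\ref{thm:structure}. Theorem~\ref{thm:count} is proved in
Section~\ref{sec:formula}. Two further applications and some questions appear
in Section~\ref{sec:conclusion}.

\section{Preliminaries and counting estimates}\label{sec:preliminaries}

We begin with estimates for $\cM(H)$-free graphs. We then state the general
structure theorem and prove it by a reinsertion argument.

Fix a graph $H$ with $\chi(H)=p+1\ge3$, and put $h=v(H)$ and $\cM=\cM(H)$.
Throughout this section we assume that
\begin{equation}\label{eq:standing}
\text{every member of $\cM$ is connected and contains a cycle.}
\end{equation}
The integer $n$ is sufficiently large. Implied constants may depend on $H$ and
on any parameter described as fixed.

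By minimality, a copy of $H$ in $(M\cup I_h)\join K_{p-1}(h)$ uses every vertex
of $M\in\cM$. Hence $v(M)\le h$, and the $h$-vertex graph
$M^+=M\cup I_{h-v(M)}$ satisfies
\begin{equation}\label{eq:Mplus}
H\subseteq M^+\join K_{p-1}(h).
\end{equation}
Two classes of a proper $(p+1)$-coloring of $H$ span a graph containing a
member of $\cM$. Thus $\cM$ has a bipartite member, and every $\cM$-free graph
is $K_{h,h}$-free.

Place an $\cM$-free graph in a smallest class of a balanced $p$-partition of
$[n]$, and add any set of edges between different classes. The result is
$H$-free, so
\begin{equation}\label{eq:lower}
f(n,H)\ge2^{\tau_p(n)}f(\lfloor n/p\rfloor,\cM).
\end{equation}
In the other direction, we use the main result of~\cite{BBS09}, which does not
require \eqref{eq:standing}.

\begin{theorem}[Balogh, Bollob\'as and Simonovits]\label{thm:BBS}
There is a constant $h_0=h_0(H)$ such that almost every $H$-free graph $G$ on
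$[n]$ has a partition $[n]=Z\cup V_1\cup\cdots\cup V_p$ in which $|Z|\le h_0$
and every $G[V_i]$ is $\cM$-free.
\end{theorem}

Write
\[
g(m)=\log f(m,\cM),\qquad d=g(n)/n,\qquad L=\log n.
\]
We measure small sets against $d$, so the order of $g(n)$ will not be needed.
We often use that at most $n^{2e}$ graphs on $[n]$ have at most $e$ edges.
Part~(iv) below is a form of the estimate in~\cite[Lemma~2.7]{XYZ}.

\begin{lemma}\label{lem:growth}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g(a+b)\ge g(a)+g(b)$ for all $a,b\ge0$, and
$\ex(m,\cM)\le g(m)\le2dm$ for $1\le m\le n$.
\item $g(\lfloor\alpha n\rfloor)=\Omega(dn)$ for every fixed $\alpha\in(0,1)$.
\item $n^c\le d\le n^{1-c}$ for some constant $c>0$.
\item In an $\cM$-free graph with at most $n$ vertices, a set of at most
$dL^7$ vertices meets at most $dn/L^3$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
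A disjoint union of $\cM$-free graphs is $\cM$-free by \eqref{eq:standing}.
Hence $g$ is superadditive and nondecreasing, and
$g(n)\ge\lfloor n/m\rfloor g(m)\ge ng(m)/(2m)$. Counting the subgraphs of an
extremal graph gives $\ex(m,\cM)\le g(m)$. This proves~(i).

For (ii), split $[n]$ into $k=O(1)$ blocks of size at most
$\lfloor\alpha n\rfloor/2$. A graph is determined by its restrictions to the
unions of two blocks, so $g(n)\le\binom k2g(\lfloor\alpha n\rfloor)$.

Graphs of girth greater than $h$ are $\cM$-free, and the deletion method gives
such graphs with $n^{1+\Omega(1)}$ edges. The K\H{o}v\'ari--S\'os--Tur\'an
theorem~\cite{KST} gives $\ex(m,\cM)=O(m^{2-1/h})$. Since
$\ex(n,\cM)\le g(n)\le2L\ex(n,\cM)$, we obtain~(iii).

For (iv), let $W$ be the given set and put $k=\lfloor dL^7\rfloor$. Cover the
graph by $\lceil n/k\rceil$ vertex sets of size at most $k$. Every edge meeting
$W$ lies in the union of $W$ and one of these sets. By (iii), the number of
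such edges is at most
\[
\lceil n/k\rceil\ex(2k,\cM)=O(nk^{1-1/h})=O(nd^{1-1/h}L^7)=o(dn/L^3).
\qedhere
\]
\end{proof}

From now on, a bipartite graph $F$ comes with a fixed bipartition whose first
class is denoted by $P(F)$. A copy of $F$ is \emph{rooted in} a set $S$ if
$P(F)$ is mapped into $S$. Let $z(n,F)$ be the least nonnegative integer such
that every bipartite graph with classes $S,T$ of size $n$ and more than
$z(n,F)$ edges contains a copy of $F$ with its first class in $S$ and its
second class in $T$. We call $F$ \emph{light} if
\[
z(n,F)\log n=o(g(n)).
\]
Taking subgraphs and adding isolated vertices both preserve lightness. Every
forest is light, since then $z(n,F)=O(n)$.

There are finitely many light graphs with at most $h$ vertices. We may
therefore choose $\lambda=\lambda(n)$ such that, for all of these graphs $F$,
\begin{equation}\label{eq:lambda}
\lambda\ge d/L^2,\qquad \lambda L=o(d),\qquad z(n,F)=o(\lambda n).
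\end{equation}
A vertex is \emph{heavy} in a graph if its degree there is at least $\lambda$.
We also set
\[
y=\lceil dL^3\rceil,\qquad w=\lceil dL^6\rceil,\qquad
\beta=2^{-2h-2},\qquad \gamma=\frac{4^{-2h}}{2p}.
\]

The next two lemmas show that heavy vertices supply many light subgraphs, and
that few $\cM$-free graphs have few heavy vertices.

\begin{lemma}\label{lem:heavy}
Fix $\alpha>0$. Let $R$ be an $\cM$-free graph with at most $n$ vertices, and
let $S$ be a set of at least $\alpha n$ heavy vertices of $R$. For every light
$F$ with $v(F)\le h$, the graph $R$ contains $2w$ vertex-disjoint copies of $F$
rooted in $S$.
\end{lemma}

\begin{proof}
Suppose that a maximal family of such copies has fewer than $2w$ members, and
let $W$ be the union of their vertex sets. At least $\alpha\lambda n/2$ edges
meet $S$. By Lemma~\ref{lem:growth}(iv) and \eqref{eq:lambda}, only
$o(\lambda n)$ of them meet $W$.

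Choose a uniformly random subset $S'$ of $S\setminus W$. Each edge of $R-W$
meeting $S$ has exactly one end in $S'$ with probability $1/2$. For some choice
of $S'$, there are thus at least $\alpha\lambda n/8>z(n,F)$ edges between $S'$
and the rest of $R-W$. Pad both sides to size $n$ with isolated vertices to
find a copy of $F$ with its first class on the side of $S'$. Then move the
isolated vertices of $F$ to unused vertices of $S\setminus W$. This gives a
copy in $R-W$ rooted in $S$, contrary to maximality.
\end{proof}

\begin{lemma}\label{lem:gap}
Fix $\eps\in(0,1/p)$. The number of $\cM$-free graphs on $[n]$ with fewer than
$(1/p-\eps)n$ heavy vertices is at most $2^{g(\lfloor n/p\rfloor)-\Omega(dn)}$.
\end{lemma}

\begin{proof}
There are at most $2^n$ choices for the set $A$ of heavy vertices and at most
$2^{g(|A|)}$ choices for the graph on $A$. There are at most $\lambda n$
further edges, which can be chosen in at most $n^{2\lambda n}=2^{o(dn)}$ ways.
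Lemma~\ref{lem:growth} gives $n=o(dn)$ and
\[
g(|A|)\le g(\lfloor n/p\rfloor)-g(\lfloor\eps n/2\rfloor)
=g(\lfloor n/p\rfloor)-\Omega(dn).
\qedhere
\]
\end{proof}

We can now state the general result. Its second hypothesis is a counting
analogue of the critical-vertex condition in~\cite{HHLLYZ}.

\begin{theorem}\label{thm:general}
Let $\chi(H)=p+1\ge3$ and $h=v(H)$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item every member of $\cM(H)$ is connected and contains a cycle;
\item some bipartite $M_0\in\cM(H)$ has a vertex $v$ such that $M_0-v$ is
light, its first class being the class of $M_0$ that avoids $v$.
\end{enumerate}
Then almost every $H$-free graph $G$ on $[n]$ has a partition
$[n]=U_1\cup\cdots\cup U_p$ into parts of size $n/p+o(n)$ with the following
properties. Every $G[U_i]$ is $\cM(H)$-free. For $i\ge2$, we have
$\Delta(G[U_i])<h$, and $G[U_i]$ contains no graph $Y$ such that
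\[
H\subseteq F\join Y\join K_{p-2}(h)\quad\text{for some light graph $F$.}
\]
\end{theorem}

Assume these hypotheses until the end of the proof, and put $F_0=M_0^+-v$.
This is a light graph with $h-1$ vertices. If a copy of $F_0$ avoids a vertex
$x$ and is rooted in the neighborhood of $x$, then together with $x$ it spans a
copy of $M_0^+$.

We first refine Theorem~\ref{thm:BBS}. A \emph{configuration} consists of a
graph $G$ on $[n]$, not necessarily $H$-free, and a partition
$[n]=Z\cup V_1\cup\cdots\cup V_p$ such that $|Z|\le h_0$ and every $G[V_i]$ is
$\cM$-free.

\begin{lemma}\label{lem:configuration}
Fix $\eps\in(0,1/p)$. All but $o\bigl(2^{\tau_p(n)+g(\lfloor n/p\rfloor)}\bigr)$
configurations satisfy the following conditions.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=3em]
\item $\bigl||V_i|-n/p\bigr|\le n/L$ for every $i$.
\item The graphs $G[V_1],\ldots,G[V_p]$ have at least $(1/p-\eps)n$ heavy
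vertices in total.
\item For every $i$ and every $S\subseteq V_i$ with $|S|\ge n/L$, there is a
set $Z_S\supseteq Z$ of size $O(dL^2)$ such that every set of at most $2h$
vertices outside $V_i\cup Z_S$ has at least $2\beta|S|$ common neighbors in
$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The partition and the edges meeting $Z$ can be chosen in $2^{O(n)}$ ways. The
edges inside the sets $V_i$ form an $\cM$-free graph on $[n]$, so they can be
chosen in at most $2^{dn}$ ways. At most $\tau_p(n)$ pairs remain undecided.
If (C1) fails, only $\tau_p(n)-\Omega(n^2/L^2)$ pairs remain, and
$dn=o(n^2/L^2)$. This bounds the number of configurations violating (C1).
Lemma~\ref{lem:gap} bounds the number violating (C2).

For (C3), choose the remaining edges independently with probability $1/2$.
Given $S\subseteq V_i$ with $|S|\ge n/L$, call a set of at most $2h$ vertices
outside $V_i\cup Z$ \emph{bad} if it has fewer than $2\beta|S|$ common
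neighbors in $S$. The expected number of common neighbors is at least
$4\beta|S|$. By Chernoff's inequality, a given set is bad with probability
$e^{-\Omega(n/L)}$, and these events are independent for disjoint sets. Put
$k=\lceil dL^2\rceil$. The probability that some $S$ has $k$ disjoint bad sets
is at most
\[
2^n(n+1)^{2hk}e^{-\Omega(kn/L)}=2^{-\Omega(dnL)}.
\]
This outweighs the $2^{O(dn)}$ earlier choices. In all other cases, let $Z_S$
be the union of $Z$ and a maximal family of disjoint bad sets.
\end{proof}

We shall move a few vertices between parts, so we need weaker conditions that
survive such moves. A partition $\cU=(U_1,\ldots,U_p)$ of $[n]$ is
\emph{admissible} for $G$ if, for every $i$,
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item $\bigl||U_i|-n/p\bigr|\le2n/L$;
\item $G[U_i]$ can be made $\cM$-free by deleting at most $y$ vertices;
\item for every $S\subseteq U_i$ with $|S|\ge2n/L$, there is a set $X_S$ of
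size at most $y$ such that every set of at most $2h$ vertices outside
$U_i\cup X_S$ has at least $\beta|S|$ common neighbors in $S$.
\end{enumerate}
If a configuration satisfies (C1) and (C3), then every partition $\cU$ with
\begin{equation}\label{eq:close}
|U_i\mathbin{\triangle}V_i|=O(dL^2)\qquad(i\in[p])
\end{equation}
is admissible. Indeed, (A1) and (A2) are immediate. For (A3), we have
$|S\cap V_i|\ge|S|/2$, and we take $X_S=Z_{S\cap V_i}\cup(V_i\setminus U_i)$.

Admissible partitions have the following embedding property.
\begin{enumerate}[label=\textup{(E)},leftmargin=3em]
\item Fix $\alpha>0$. If $J\subseteq[p]$ and $S_j\subseteq U_j$ has size at
least $\alpha n$ for each $j\in J$, then $G$ contains $K_{|J|}(h)$ with one
class in each $S_j$.
\end{enumerate}
To see this, choose $h$ vertices of one set $S_j$ outside all the sets
$X_{S_\ell}$ with $\ell\in J\setminus\{j\}$. Replace each such $S_\ell$ by the
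common neighborhood of the chosen vertices in it, and repeat. Each step retains
at least a $\beta$-fraction of every remaining set.

A union bound over all configurations can only exclude events of probability
$2^{-\Omega(dn)}$. The next lemma requires a much smaller saving when the event
concerns few vertices.

\begin{lemma}\label{lem:reinsertion}
Let $\cT$ be a set of triples $(G,\cU,B)$ in which $G$ is an $H$-free graph on
$[n]$, the partition $\cU$ is admissible for $G$, and $B$ is a subset of some
part $U_j$ with $1\le|B|\le hn/L$. Suppose that each choice of $\cU$, $B$ and
$G-B$ is shared by at most
\[
2^{|B|(n-|U_j|)}\cdot2^{-|B|dL^5}
\]
triples of $\cT$. Then $|\cT|=o(f(n,H))$.
\end{lemma}

\begin{proof}
Fix $B$, put $b=|B|$, and let $\cD$ be the set of pairs $(G-B,\cU)$ with
$(G,\cU,B)\in\cT$. For each pair in $\cD$, choose one corresponding graph $G$.
Here $U_j$ always denotes the part containing $B$.

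Form a graph from $G-B$ by adding $B$ as an independent set, together with an
arbitrary set of edges from $B$ to $[n]\setminus(U_j\cup X_{U_j})$. This graph
is $H$-free. Indeed, suppose that a vertex of $B$ lies in a copy of $H$. By
(A3), its neighbors in that copy have at least $\beta|U_j|-b>2h$ common
neighbors in $U_j\setminus B$. We can therefore replace the vertices of $B$ in
the copy, one at a time, by unused vertices of $U_j\setminus B$. This gives
$H\subseteq G-B$, a contradiction. Thus each pair in $\cD$ yields at least
$2^{b(n-|U_j|-y)}$ $H$-free extensions of $G-B$.

We claim that a given graph $G-B$ occurs in at most $2^{O(yL)}$ pairs of $\cD$.
Let $\cU$ and $\cU'$ be two partitions occurring with it. For each $i$,
condition (A2) for $\cU'$ gives a set $W_i\subseteq U_i'\setminus B$ that omits
at most $y$ vertices of $U_i'\setminus B$ and is $\cM$-free in $G-B$. Choose
$\sigma(i)$ such that $S=W_i\cap U_{\sigma(i)}$ has at least $n/(2p^2)$
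vertices. If $W_i$ had $h$ vertices outside $U_{\sigma(i)}\cup X_S$, then (A3)
for $\cU$ would give a copy of $K_{h,h}$ in $W_i$. Hence
\[
|U_i'\setminus(U_{\sigma(i)}\cup B)|\le2y+h.
\]
By (A1), the map $\sigma$ is a permutation. So $\cU'$ is obtained from $\cU$ by
permuting the parts, assigning $B$ to one part, and moving at most $p(2y+h)$
other vertices. This proves the claim.

Counting extensions now gives
\[
\sum_{(G-B,\,\cU)\in\cD}2^{b(n-|U_j|-y)}\le2^{O(yL)}f(n,H).
\]
Since $yL=O(dL^4)$, the number of triples with this set $B$ is at most
\[
2^{by+O(yL)-bdL^5}f(n,H)\le n^{-2b}f(n,H).
\]
There are at most $n^b$ sets of size $b$, and $\sum_{b\ge1}n^{-b}=o(1)$.
\end{proof}

We apply the lemma as follows. Given $\cU$, $B$ and $G-B$, we specify the edges
of $G[U_j]$ meeting $B$ and some auxiliary data. We then choose the edges
between $B$ and $[n]\setminus U_j$ uniformly at random. It suffices to show
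that the number of specifications, multiplied by the largest probability of
obtaining a triple of $\cT$, is at most $2^{-|B|dL^5}$.

Given $G$ and $\cU$, call a set $S\subseteq U_i$ \emph{rich} if, for every light
$F$ with $v(F)\le h$, the graph $G[U_i]$ contains $w$ vertex-disjoint copies of
$F$ rooted in $S$. Rich neighborhoods in one part force bounded degrees in
another. To prove this, we reinsert the leaves of a maximal family of stars.
Maximality bounds the average degree of these leaves inside their part.

\begin{lemma}\label{lem:stars}
Almost every $H$-free graph $G$ has the following property. Let $\cU$ be
admissible for $G$, let $i,j\in[p]$ be distinct, and let $X\subseteq[n]$ have
size at most $y$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G[U_j\setminus X]$ is $\cM$-free;
\item for every $\ell$, each set of at most $2h$ vertices outside
$U_\ell\cup X$ has at least $\gamma n$ common neighbors in $U_\ell$;
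\item $N_G(x)\cap U_i$ is rich for every $x\in U_j\setminus X$.
\end{enumerate}
Then $\Delta(G[U_j\setminus X])<h$.
\end{lemma}

\begin{proof}
Suppose that (i)--(iii) hold and that $R=G[U_j\setminus X]$ has maximum degree
at least $h$. Greedily choose copies of $K_{1,h}$ in $R$ whose leaf sets are
pairwise disjoint. Centers may coincide, and a center may be a leaf of another
star. Stop when no star can be added or when $\lfloor n/L\rfloor$ stars have
been chosen. Let $k\ge1$ be the number of stars, let $B$ be the set of their
leaves, and put $b=|B|=hk$. We apply Lemma~\ref{lem:reinsertion} to all triples
$(G,\cU,B)$ obtained in this way.

If $k=\lfloor n/L\rfloor$, then $e(R)\le dn\le yb$. Otherwise, every vertex of
$R$ has fewer than $h$ neighbors in $R-B$. By Lemma~\ref{lem:growth}(i), the
set $B$ then meets at most $2db+hb\le yb$ edges of $R$. Including the edges to
$X$, in both cases $B$ meets at most $2yb$ edges of $G[U_j]$.

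Color the vertices of $R$ red or blue at random. For some coloring,
$k'\ge2^{-h-1}k$ of the stars have a red center and blue leaves. Select these
stars. No selected star has its center among the leaves of a selected star.

Now fix $\cU$, $B$ and $G-B$. Specify $i$, $X$, the edges of $G[U_j]$ meeting
$B$, and the selected stars. There are $2^{O(ybL)}=2^{O(bdL^4)}$ choices. Expose
the random edges between $B$ and $[n]\setminus U_j$, except those at the leaves
of the selected stars. We now know $G[U_i]$, and we know $N_G(x)\cap U_i$ for
the center $x$ of each selected star. By (iii), we need only consider outcomes
in which all these neighborhoods are rich. For each selected star, with center
$x$, fix $w-y\ge w/2$ disjoint copies of $F_0$ in $G[U_i\setminus X]$ rooted in
$N_G(x)$.

Suppose that all edges between one of these copies and the leaves of its star
are present. Then the copy and the star span $M_0^+\join I_h$. By (ii), their
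$2h$ vertices have at least $\gamma n$ common neighbors in each of the other
$p-2$ parts. Property (E) and \eqref{eq:Mplus} give $H\subseteq G$, which is
impossible. We have thus found at least $k'w/2$ disjoint sets of unexposed
pairs, each of size at most $h^2$, and each must contain a non-edge. The
probability of this is at most
\[
\bigl(1-2^{-h^2}\bigr)^{k'w/2}=2^{-\Omega(bdL^6)}.
\]
Its product with $2^{O(bdL^4)}$ is less than $2^{-bdL^5}$, as required.
\end{proof}

We use Lemma~\ref{lem:stars} twice. The first application shows that nearly all
heavy vertices lie in one part. This lets us remove the exceptional set, after
which the lemma applies with $X=\varnothing$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $0<\eps<\gamma/5$ so small that
$\sum_{a\le5\eps n}\binom na\le e^{\gamma n/16}$. By Theorem~\ref{thm:BBS},
Lemma~\ref{lem:configuration} and \eqref{eq:lower}, almost every $H$-free graph
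$G$ belongs to a configuration satisfying (C1)--(C3). Fix such a configuration,
and assume also that $G$ has the property in Lemma~\ref{lem:stars}. A vertex of
$V_i$ will be called heavy if it is heavy in $G[V_i]$.

\medskip
\noindent\emph{Step 1: locating the heavy vertices.}
By (C2), we may label the parts so that $V_1$ contains a set $A$ of at least
$n/(2p^2)$ heavy vertices. Put
\[
X=Z_A\cup Z_{V_1}\cup\cdots\cup Z_{V_p}.
\]
Then $Z\subseteq X$ and $|X|=O(dL^2)$. The partition
$(V_1\cup Z,V_2,\ldots,V_p)$ satisfies \eqref{eq:close}, so it is admissible.
We apply Lemma~\ref{lem:stars} to it with $i=1$ and $j\ge2$. Condition~(i) is
clear, and (ii) follows from (C3) because $2\beta|V_\ell|\ge\gamma n$. Every
vertex of $V_j\setminus X$ has at least $2\beta|A|$ neighbors in $A$, so
Lemma~\ref{lem:heavy} gives~(iii). Hence $\Delta(G[V_j\setminus X])<h$, and
Lemma~\ref{lem:growth}(iv) yields
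\[
e(G[V_j])\le hn+dn/L^3=o(\lambda n)\qquad(j\ge2).
\]
Each of these parts therefore has $o(n)$ heavy vertices. By (C1) and (C2),
\begin{equation}\label{eq:heavy}
\text{all but at most $2\eps n$ vertices of $V_1$ are heavy.}
\end{equation}

\medskip
\noindent\emph{Step 2: placing the exceptional vertices.}
We claim that every vertex $x$ has fewer than $4\eps n$ neighbors in some
$V_i$. Otherwise, put $S_i=N_G(x)\cap V_i$ for $i\in[p]$. By \eqref{eq:heavy}
and Lemma~\ref{lem:heavy}, the graph $G[V_1]$ contains $2w$ disjoint copies of
$F_0$ rooted in $S_1$. One of them avoids
$\{x\}\cup Z_{S_2}\cup\cdots\cup Z_{S_p}$. By (C3), it has at least
$2\beta|S_i|$ common neighbors in each $S_i$ with $i\ge2$. Together with $x$ it
spans $M_0^+$, so (E) and \eqref{eq:Mplus} give $H\subseteq G$. This
contradiction proves the claim.

A vertex of $V_i\setminus X$ has at least $\gamma n>4\eps n$ neighbors in every
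$V_\ell$ with $\ell\ne i$, so it has fewer than $4\eps n$ neighbors in $V_i$.
Assign each vertex of $X$ to an index $i$ for which it has fewer than $4\eps n$
neighbors in $V_i$. Let $U_i$ consist of $V_i\setminus X$ and the vertices
assigned to $i$. The resulting partition $\cU$ satisfies \eqref{eq:close}, so it
is admissible. Moreover,
\begin{equation}\label{eq:degree}
\Delta(G[U_i])\le5\eps n\qquad(i\in[p]),
\end{equation}
and
\begin{equation}\label{eq:rich}
\text{every subset of $U_1$ with at least $4\eps n$ vertices is rich.}
\end{equation}
Indeed, such a subset contains at least $\eps n$ heavy vertices of $V_1$. Of
the $2w$ copies supplied by Lemma~\ref{lem:heavy}, at most $|X|<w$ meet
$V_1\setminus U_1$.

\medskip
\noindent\emph{Step 3: common neighborhoods.}
We show that, after discarding $o(f(n,H))$ graphs, for every $\ell$ and every
$T\subseteq[n]\setminus U_\ell$ with $|T|\le2h$ we have
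\begin{equation}\label{eq:common}
\Bigl|U_\ell\cap\bigcap_{x\in T}N_G(x)\Bigr|\ge4^{-|T|}|U_\ell|.
\end{equation}
The right-hand side is at least $\gamma n$. Suppose that $T$ is a minimal set
violating \eqref{eq:common}. It is nonempty, so choose $x\in T$, and let $S$ be
the common neighborhood of $T\setminus\{x\}$ in $U_\ell$. By minimality,
$|S|\ge\gamma n$ and $x$ has fewer than $|S|/4$ neighbors in $S$.

Apply Lemma~\ref{lem:reinsertion} to the resulting triples $(G,\cU,\{x\})$.
Given $\cU$, $x$ and $G-x$, there are $n^{O(1)}$ choices for $\ell$ and $T$, and
these determine $S$. By \eqref{eq:degree}, there are at most $e^{\gamma n/16}$
choices for the neighborhood of $x$ in its own part. By Hoeffding's inequality,
a random neighborhood contains fewer than $|S|/4$ vertices of $S$ with
probability at most $e^{-|S|/8}\le e^{-\gamma n/8}$. Since
$n^{O(1)}e^{-\gamma n/16}\le2^{-dL^5}$, the lemma applies. We assume
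\eqref{eq:common} from now on.

\medskip
\noindent\emph{Step 4: the graphs inside the parts.}
A copy of $M\in\cM$ in $G[U_i]$ extends to a copy of $M^+$ there. By
\eqref{eq:common}, (E) and \eqref{eq:Mplus}, this would give $H\subseteq G$.
Hence every $G[U_i]$ is $\cM$-free. By \eqref{eq:rich} and \eqref{eq:common},
every vertex outside $U_1$ has a rich neighborhood in $U_1$.
Lemma~\ref{lem:stars}, with $X=\varnothing$, now gives $\Delta(G[U_j])<h$ for
$j\ge2$.

Finally, let $H\subseteq F\join Y\join K_{p-2}(h)$ with $F$ light. By passing to
subgraphs, we may assume that $F$ and $Y$ each have between $1$ and $h$
vertices. Thus only finitely many pairs $(F,Y)$ need to be considered. Suppose
that $B\subseteq U_j$ is the vertex set of a copy of $Y$, where $j\ge2$.

Given $\cU$, $B$ and $G-B$, the degree bound leaves $n^{O(1)}$ choices for the
edges of $G[U_j]$ meeting $B$. By \eqref{eq:rich}, we can fix $w$ disjoint
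copies of $F$ in $G[U_1]$. If one of them were completely joined to $B$, then
\eqref{eq:common} and (E) would give $H\subseteq G$. The probability that none
is completely joined to $B$ is at most $(1-2^{-h^2})^w=2^{-\Omega(dL^6)}$. By
Lemma~\ref{lem:reinsertion}, such a set $B$ exists for only $o(f(n,H))$ graphs.
\end{proof}

It remains to check the hypotheses for complete multipartite graphs.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We have $H\subseteq K_{s,t}\join K_{p-1}(h)$. On the other hand, deleting $p-1$
independent sets from $H$ leaves two whole classes, and these span a graph
containing $K_{s,t}$. Hence $\cM(H)=\{K_{s,t}\}$, and \eqref{eq:standing} holds
because $s\ge2$.

We next prove \eqref{eq:condition}. Put $\rho=(s+t-2)/(st-1)$. The inequality
$t\ge s^2-3s+3$ is equivalent to $\rho\le1/(s-1)$. If it is strict, then
\eqref{eq:condition} follows from the standard deletion bound
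$\ex(n,K_{s,t})=\Omega(n^{2-\rho})$.

For the case of equality, consider the $K_{s,t}$-free process. It starts from
the empty graph on $[n]$ and repeatedly adds a uniformly random \emph{open}
pair, that is, a non-edge whose addition creates no $K_{s,t}$. The graph
$K_{s,t}$ is strictly $2$-balanced. The estimate of Bohman and
Keevash~\cite[Theorem~1.4]{BK} for the number of open pairs therefore gives a
constant $\mu>0$ with the following property: with probability $1-o(1)$, at
least $n^{2-\rho/2}$ pairs are open at each of the first
\[
m=\bigl\lfloor\mu n^{2-\rho}(\log n)^{1/(st-1)}\bigr\rfloor
\]
steps. Each sequence of $m$ edges with this property has probability at most
$n^{-(2-\rho/2)m}$, and each graph arises from at most $m!\le m^m$ sequences.
Hence
\[
f(n,K_{s,t})\ge\frac12\Bigl(\frac{n^{2-\rho/2}}{m}\Bigr)^m=2^{\Omega(m\log n)},
\]
which implies \eqref{eq:condition}.

The K\H{o}v\'ari--S\'os--Tur\'an theorem gives
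$z(n,K_{s-1,a})=O(n^{2-1/(s-1)})$ for every fixed $a$, with either class taken
first. By \eqref{eq:condition}, all these graphs are light. Taking $a=t$
verifies hypothesis~(ii) of Theorem~\ref{thm:general}. Splitting one vertex off
the smallest class of $H$ shows that
\[
H\subseteq K_{s-1,a_3}\join K_{1,t}\join K_{p-2}(h).
\]
Theorem~\ref{thm:general}, with $Y=K_{1,t}$, gives the required partition.
\end{proof}

\section{The asymptotic formula}\label{sec:formula}

Let $H$ be as in Theorem~\ref{thm:structure}. We keep the notation of
Section~\ref{sec:preliminaries}, with $\cM=\{K_{s,t}\}$. To prove
Theorem~\ref{thm:count}, we give conditions under which a graph with the
partition of Theorem~\ref{thm:structure} is $H$-free, estimate how often they
hold, and show that the partition is usually unique.

Part~(i) of the following proposition is the construction of Erd\H{o}s and
Simonovits~\cite{ES71}.

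\begin{proposition}\label{prop:join}
Let $G_1$ be $K_{s,t}$-free, and let $G_2,\ldots,G_p$ have maximum degree at
most $t-1$. Then $G_1\join\cdots\join G_p$ is $H$-free in each of the following
cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The graphs $G_2,\ldots,G_p$ have no cycle of length at most $4$.
\item We have $t\ge\max\{4,s+1\}$, and $G_2,\ldots,G_p$ contain neither
$K(1,1,2)$ nor $K_{2,3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Otherwise the join contains the $(p+1)$-partite graph $Q=K(s,t,\ldots,t)$. Let
$Q_i$ be the subgraph of $Q$ induced by its vertices in $G_i$. For $i\ge2$, the
complete multipartite graph $Q_i$ is edgeless, a star, or, in case~(ii) only, a
triangle or a $4$-cycle. In each case $v(Q_i)\le t$. We obtain a contradiction
by finding $K_{s,t}$ in $Q_1$.

Suppose that none of $Q_2,\ldots,Q_p$ is a triangle. For $i=2,\ldots,p$ in
turn, choose two current classes whose union contains $V(Q_i)$, merge them, and
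delete $V(Q_i)$. At every stage, one class has at least $s$ vertices, all the
others have at least $t$, and distinct classes are completely joined. The two
final classes give $K_{s,t}\subseteq Q_1$.

If one of $Q_2,\ldots,Q_p$ is a triangle, then we are in case~(ii) and
\[
v(Q_1)\ge s+pt-3-(p-2)t=s+2t-3.
\]
If $Q_1$ has a class of size $t$, then at least $s$ vertices lie outside it, and
we are done. Otherwise, take a minimal union of classes of $Q_1$ with at least
$s$ vertices. Its size is at most $\max\{t-1,2s-2\}\le s+t-3$, so at least $t$
vertices lie outside it. Again $K_{s,t}\subseteq Q_1$.
\end{proof}

The next facts about random graphs of bounded degree are standard; see
Koponen~\cite{Koponen} for a detailed description of these graphs. We include
the usual switching argument.

\begin{lemma}\label{lem:bounded}
Fix $D\ge1$, and let $R$ be uniformly random among the graphs on $[m]$ with
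maximum degree at most $D$. As $m\to\infty$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item with probability bounded away from zero, $R$ has no cycle of length at
most $4$;
\item with probability $1-o(1)$, $R$ contains neither $K(1,1,2)$ nor $K_{2,3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at least $m^{m/2-o(m)}$ matchings on $[m]$, but only $m^{m/4+o(m)}$
graphs with fewer than $m/4$ edges. We may thus take $R$ to be uniform in the
class $\cR$ of graphs with maximum degree at most $D$ and at least $m/4$ edges.

To \emph{switch} at an edge $uv$, choose an edge $u'v'$ whose ends have distance
at least $5$ from $u$ and $v$, and replace $uv,u'v'$ by $uu',vv'$. There are
$\Omega(m)$ choices. The new graph lies in $\cR$ and has no new cycle of length
at most $4$. Call such cycles short.

Let $r_k$ count the members of $\cR$ with exactly $k$ short cycles, and put
$r_k=0$ for $k<0$. In such a graph, we can choose a short cycle and switch at
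one of its edges in $\Omega(km)$ ways. This destroys between $1$ and $O(1)$
short cycles. A given graph arises in $O(m)$ ways, since after choosing $u$
there are $O(1)$ choices for the rest of the cycle and for $u',v'$. Hence, for
some positive integer $C=C(D)$,
\[
kr_k\le C(r_{k-1}+\cdots+r_{k-C})\qquad(k\ge1).
\]
With $k_0=2C^2$, this gives $\sum_{k>k_0}r_k\le|\cR|/2$ and
$\sum_{k\le k_0}r_k\le(C+1)^{k_0}r_0$. Part~(i) follows.

For (ii), fix a set $E$ of at most six pairs and a pair $uv\in E$. In a graph
containing $E$, switch at $uv$ using an edge $u'v'\notin E$. The result contains
$E\setminus\{uv\}$ and arises in at most $D^2$ ways. By induction,
$\Pr(E\subseteq E(R))=O(m^{-|E|})$. Both graphs in (ii) have more edges than
vertices, so the expected number of their copies is $O(1/m)$.
\end{proof}

Let $\cS$ be the set of pairs $(G,\cU)$ in which $G$ is a graph on $[n]$ and
$\cU=(U_1,\ldots,U_p)$ is an ordered partition, with empty parts allowed, such
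that $G[U_1]$ is $K_{s,t}$-free and $\Delta(G[U_i])\le t-1$ for $i\ge2$. Then
\[
|\cS|=(p-1)!\,\Phi(n)\ge2^{\tau_p(n)+g(\lfloor n/p\rfloor)}.
\]

\begin{lemma}\label{lem:unique}
All but $o(|\cS|)$ pairs $(G,\cU)\in\cS$ have the following properties. Every
part has size $n/p+o(n)$, and every $\cU'$ with $(G,\cU')\in\cS$ is obtained
from $\cU$ by permuting $U_2,\ldots,U_p$.
\end{lemma}

\begin{proof}
Each pair in $\cS$ is a configuration with $Z=\varnothing$. By
Lemma~\ref{lem:configuration}, all but $o(|\cS|)$ pairs satisfy (C1)--(C3) with
$\eps=1/(2p)$. Since $\lambda>t$, all heavy vertices lie in $U_1$.
Lemma~\ref{lem:heavy} then gives $2w$ disjoint copies of $K_{s-1,t}$ in
$G[U_1]$, which we choose depending only on $G[U_1]$.

Conditions (C1) and (C2) depend only on $\cU$ and the graphs $G[U_i]$. Given
these data, the edges between different parts are uniformly random. By
Chernoff's inequality and a union bound over the vertices, we may assume two
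further properties. Every vertex has at least $n/(4p)$ neighbors in each part
other than its own, and every vertex outside $U_1$ is completely joined to at
least $2^{-h}w$ of the chosen copies.

Let $(G,\cU')\in\cS$. For each $j$, choose $\sigma(j)$ such that
$S=U_j\cap U'_{\sigma(j)}$ has at least $n/(2p^2)$ vertices. Since
$G[U'_{\sigma(j)}]$ is $K_{h,h}$-free, (C3) gives
$|U'_{\sigma(j)}\setminus U_j|\le|Z_S|+h$. It follows that $\sigma$ is a
permutation and
\[
|U_j\mathbin{\triangle}U'_{\sigma(j)}|=O(dL^2)=o(w)\qquad(j\in[p]).
\]
In particular, $U'_{\sigma(1)}$ contains one of the chosen copies. That copy has
a vertex of degree $t$, so $\sigma(1)=1$.

A vertex of $U_1'\setminus U_1$ would be completely joined to a copy of
$K_{s-1,t}$ in $G[U_1']$, giving $K_{s,t}\subseteq G[U_1']$. For $j\ge2$, a
vertex of $U'_{\sigma(j)}\setminus U_j$ would have at least $n/(4p)-o(n)$
neighbors in $U'_{\sigma(j)}$. Both are impossible. Hence
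$U'_{\sigma(j)}\subseteq U_j$ for every $j$, and equality holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Theorem~\ref{thm:structure}, almost every $H$-free graph occurs in at least
$(p-1)!$ pairs of $\cS$. Thus $f(n,H)\le(1+o(1))\Phi(n)$.

Let $\pi_n$ be the proportion of pairs $(G,\cU)\in\cS$ in which $G$ is $H$-free.
Lemma~\ref{lem:unique} gives
\[
f(n,H)\ge(\pi_n-o(1))\Phi(n).
\]
It also shows that, in estimating $\pi_n$, we may condition on a partition with
parts of size $n/p+o(n)$. The graphs $G[U_2],\ldots,G[U_p]$ are then independent
and uniform among graphs of maximum degree at most $t-1$.

By Proposition~\ref{prop:join}(i) and Lemma~\ref{lem:bounded}(i), the proportion
$\pi_n$ is bounded away from zero. This settles the case $t=3$. If $t=2$, these
graphs have no cycles, so $\pi_n=1$. If $t\ge4$, then $t\ge s+1$: this is clear
for $s\le3$, and it follows from $t\ge s^2-3s+3$ for $s\ge4$.
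Proposition~\ref{prop:join}(ii) and Lemma~\ref{lem:bounded}(ii) then give
$\pi_n=1-o(1)$.
\end{proof}

\section{Concluding remarks and questions}\label{sec:conclusion}

Since forests are light, hypothesis~(ii) of Theorem~\ref{thm:general} holds
whenever a bipartite member of $\cM(H)$ becomes a forest after one vertex is
deleted. For example, the bipyramid $H=C_{2k}\join I_2$ with $k\ge3$ has
$\cM(H)=\{C_{2k},K_{2,k}\}$. It is contained in the join of a path on $2k-1$
vertices and $K_{1,2}$. Hence almost every $H$-free graph splits into a
$\{C_{2k},K_{2,k}\}$-free part and a part of maximum degree at most one.

A second example is the triangular pyramid $\mathrm{TP}_4$. Xiao, Yuan and
Zhang~\cite[Section~3]{XYZ} showed that its decomposition family consists of
three connected graphs containing cycles, one of which is bipartite and
unicyclic. They also showed that $\mathrm{TP}_4$ is contained in the join of a
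tree and $K_2\cup I_3$. By Theorem~\ref{thm:general}, almost every
$\mathrm{TP}_4$-free graph splits into an $\cM(\mathrm{TP}_4)$-free part and an
independent set.

The smallest complete multipartite graph with at least three classes that is
covered by neither Theorem~\ref{thm:structure} nor~\cite{HPS} is $K(4,4,4)$.
Here there is a competing construction. Deleting an independent set or an
induced star from $K(4,4,4)$ leaves a graph containing $K_{3,4}$. Therefore the
join of a $K_{3,4}$-free graph and a graph of girth at least five is
$K(4,4,4)$-free. To exclude the subgraphs of such joins, one has to compare the
numbers of $K_{4,4}$-free and $K_{3,4}$-free graphs.

\begin{problem}
Does the conclusion of Theorem~\ref{thm:structure} hold when
$4\le s\le t<s^2-3s+3$?
\end{problem}

For $t=3$, short cycles in the parts of bounded degree can matter. Since
$K(2,3,3)\subseteq K_{1,3}\join C_4$, Theorem~\ref{thm:general} excludes $C_4$
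from the second part of almost every $K(2,3,3)$-free graph. Similarly, the
inclusion $K(3,3,3)\subseteq K(2,2,2)\join K_3$ relates triangles in the second
part to octahedra in the $K_{3,3}$-free part.

\begin{problem}
Let $t=3$. Does $f(n,H)/\Phi(n)$ converge? In particular, what is its limiting
behavior for $H=K(3,3,3)$?
\end{problem}

\begin{thebibliography}{99}
\small

\bibitem{BBS09}
J.~Balogh, B.~Bollob\'as and M.~Simonovits,
The typical structure of graphs without given excluded subgraphs,
\emph{Random Structures Algorithms} 34 (2009), 305--318.

\bibitem{BBS11}
J.~Balogh, B.~Bollob\'as and M.~Simonovits,
The fine structure of octahedron-free graphs,
\emph{J. Combin. Theory Ser. B} 101 (2011), 67--84.

\bibitem{BK}
T.~Bohman and P.~Keevash,
The early evolution of the $H$-free process,
\emph{Invent. Math.} 181 (2010), 291--336.

\bibitem{ESW}
O.~Engelberg, W.~Samotij and L.~Warnke,
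On the typical structure of graphs not containing a fixed vertex-critical
subgraph, arXiv:2110.10931.

\bibitem{EFR}
P.~Erd\H{o}s, P.~Frankl and V.~R\"odl,
The asymptotic number of graphs not containing a fixed subgraph and a problem
for hypergraphs having no exponent,
\emph{Graphs Combin.} 2 (1986), 113--121.

\bibitem{EKR}
P.~Erd\H{o}s, D.~J. Kleitman and B.~L. Rothschild,
Asymptotic enumeration of $K_n$-free graphs,
in \emph{Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973)},
Tomo~II, Accad. Naz. Lincei, Rome, 1976, 19--27.

\bibitem{ES71}
P.~Erd\H{o}s and M.~Simonovits,
An extremal graph problem,
\emph{Acta Math. Acad. Sci. Hungar.} 22 (1971), 275--282.

\bibitem{HHLLYZ}
J.~Hou, C.~Hu, H.~Li, X.~Liu, C.~Yang and Y.~Zhang,
On the boundedness of degenerate hypergraphs, arXiv:2407.00427.

\bibitem{HPS}
C.~Hundack, H.~J. Pr\"omel and A.~Steger,
Extremal graph problems for graphs with a color-critical vertex,
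\emph{Combin. Probab. Comput.} 2 (1993), 465--477.

\bibitem{KPR}
Ph.~G. Kolaitis, H.~J. Pr\"omel and B.~L. Rothschild,
$K_{l+1}$-free graphs: asymptotic structure and a $0$-$1$ law,
\emph{Trans. Amer. Math. Soc.} 303 (1987), 637--671.

\bibitem{Koponen}
V.~Koponen,
Random graphs with bounded maximum degree: asymptotic structure and a logical
limit law,
\emph{Discrete Math. Theor. Comput. Sci.} 14 (2012), 229--254.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an,
On a problem of K.~Zarankiewicz,
\emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{PS}
H.~J. Pr\"omel and A.~Steger,
The asymptotic number of graphs not containing a fixed color-critical subgraph,
\emph{Combinatorica} 12 (1992), 463--473.

\bibitem{XYZ}
C.~Xiao, L.-T. Yuan and X.~Zhang,
Tur\'an numbers of triangular pyramids, arXiv preprint, October 2026.

\end{thebibliography}

\end{document}
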